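\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\G}{\Gamma}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Omax}{\mathcal{O}_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cond}[1]{\textup{(\texttt{#1})}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{\textup{\textbf{\arabic{enumi}.}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

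\title[Explicit round domains invariant by a lattice]
{Explicit 4-dimensional round domains invariant by a lattice of $\mathrm{SL}_2(\mathbb{R})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blayac and Marquis separated several notions of geometrical finiteness in round convex projective geometry, using a noncocompact lattice of $\SL_2(\R)$ acting on binary quartics.
We give a short, self-contained proof of their theorem.
Its main point is the existence of an invariant round domain of $\R\PP^4$ in which the convex core has infinite volume and its universal cover is not Gromov-hyperbolic.
We define such a domain by one explicit inequality.
It needs no smoothing, and the volume estimate comes down to enclosing a Finsler unit ball in a box.
\end{abstract}

\maketitle

\section{Introduction}

An open set $\Omega\subset\R\PP^d$ is \emph{properly convex} if it is convex and bounded in some affine chart.
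It is \emph{round} if, in addition, $\partial\Omega$ contains no nontrivial segment and each of its points lies on a unique supporting hyperplane.
A discrete group $\G$ of projective automorphisms of $\Omega$ preserves the Hilbert metric $d_\Omega$ and its Hausdorff measure $\Vol_\Omega$.
When $\Omega$ is round, all $\G$-orbits in $\Omega$ accumulate on the same subset of $\partial\Omega$, the \emph{limit set}.
The quotient by $\G$ of the convex hull in $\Omega$ of the limit set is the \emph{convex core}.

This paper is about one example.
Let $V\simeq\R^5$ be the space of real homogeneous polynomials of degree $4$ in $X,Y$, and let $\rho$ be the irreducible representation of $\SL_2(\R)$ on $V$:
\[
\rho\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}P(X,Y)=P(aX+cY,bX+dY).
\]
The fourth powers of linear forms make up an invariant circle $\Lambda\subset\PP(V)$.
We write $\Cc$ for the complement of $\Lambda$ in its convex hull.

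Crampon--Marquis \cite{CM14} introduced a weak and a strong notion of geometrical finiteness for round domains, and used $\rho$ to show that they differ.
According to the erratum \cite{Erratum}, finiteness of the volume near the convex core lies between these two notions, and so does weak geometrical finiteness together with Gromov-hyperbolicity.
Blayac--Marquis \cite{BM26} then proved that none of these four implications can be reversed.
Here is their result; the conditions it involves are recalled below.

\begin{theorem}[{\cite[Th.\,1.1]{BM26}}]\label{thm:main}
For discrete groups of automorphisms of round domains:
\begin{enumerate}
\item \cond{VF}${}_1$ does not imply \cond{GF};
\item \cond{gf}\&\cond{Hyp} does not imply \cond{GF};
\item \cond{gf} does not imply \cond{VF}${}_1$;
\item \cond{gf} does not imply \cond{gf}\&\cond{Hyp}.
\end{enumerate}
More precisely, let $\G$ be any noncocompact lattice of $\SL_2(\R)$, acting on $\R\PP^4$ through $\rho$.
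Its limit set is $\Lambda$, and the following hold.
\begin{itemize}
\item[(a)] On every $\G$-invariant round domain, the action satisfies \cond{gf} but not \cond{GF}.
\item[(b)] For every $\SL_2(\R)$-invariant round domain $\Oc$, the space $(\Cc,d_\Oc)$ is Gromov-hyperbolic, and the $1$-neighborhood of $\Cc/\G$ in $\Oc/\G$ has finite volume.
\item[(c)] There is a $\G$-invariant round domain $\Omega$ such that $(\Cc,d_\Omega)$ is not Gromov-hyperbolic and $\Cc/\G$ has infinite volume in $\Omega/\G$.
\end{itemize}
\end{theorem}

Our aim is a simpler proof.
The difficulty lies in (c): the domain must come very close to $\Cc$ in the cusps while remaining round.
In \cite{BM26} it is obtained by taking the convex hull of a family of small balls, estimating how far this hull lies from $\Cc$, and performing infinitely many equivariant local smoothings.
The volume is then estimated by slicing, using Benz\'ecri's compactness theorem and a theorem of Colbois--Verovic.

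We write down an equation instead.
On the cone of positive quartics, $\Cc$ is defined by $h\geq0$, where $h(P)$ is the least coefficient of $X^2Y^2$ along the orbit of $P$.
This function is concave.
Our domain is defined by
\[
h(P)+\kappa\left(\int_{\PSL_2(\R)}\frac{w(k)^2}{m(\rho(k)^{-1}P)^2}\,dk\right)^{-1/2}>0,
\qquad w(k)=\min_{\gamma\in\G}\Vert\gamma k\Vert^2,
\]
where $m$ is the mean value on the unit circle and $\kappa>0$ is a constant.
The second term is $\G$-invariant, differentiable, and strictly concave in an affine chart, which is why no smoothing is needed.
After translation by $g^{-1}$, the domain sticks out of $\Cc$ by about $\eps=1/w(g)$.
In a layer of $\Cc$ of thickness $\eps$, the Finsler unit balls then fit in boxes of size $1\times\sqrt\eps\times\eps\times\sqrt\eps$.
So the volume of the convex core is at least a multiple of the integral of $w$, which diverges in a cusp like $\int^\infty y\cdot y^{-2}\,dy$.

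The conditions in Theorem~\ref{thm:main} are the following, for a group $\G$ with limit set $\Lambda_\G\subset\partial\Omega$.
\begin{itemize}
\item[\cond{gf}] Each $x\in\Lambda_\G$ is \emph{conical} (the rays ending at $x$ return to a compact subset of $\Omega/\G$ at arbitrarily large times) or \emph{bounded parabolic} (its stabiliser acts properly discontinuously and cocompactly on $\Lambda_\G\smallsetminus\{x\}$).
\item[\cond{GF}] The same, but in the second case the stabiliser must also act cocompactly on the stereographic projection of the convex hull of $\Lambda_\G$, from $x$ into $\partial\Omega\smallsetminus\{x\}$.
\item[\cond{VF}${}_1$] $\G$ is finitely generated and the $1$-neighborhood of the convex core has finite volume.
\item[\cond{Hyp}] The convex hull of $\Lambda_\G$ in $\Omega$ is Gromov-hyperbolic for $d_\Omega$.
\end{itemize}

We end with our debts to earlier work.
Point (a) is \cite[Prop.\,10.6]{CM14}, and our proofs of (a) and (b) are close to those in \cite{CM14,BM26}; point \textbf{2} is credited in \cite{BM26} to Zimmer.
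From \cite{BM26} we also take the idea of shrinking the domain in the cusps and the rate at which to do it, the computation \eqref{eq:identity} (from the proof of their Lemma~5.1), and the triangles of Section~\ref{sec:hyp}.
Our check of differentiability along $\Lambda$ is a dual form of the one in their \S4.3.
None of their statements is used here.
Conversely, we do not recover their finer results on the possible shapes of invariant domains.

The integral above is modelled on the characteristic function of a convex cone \cite{Vin63}, whose level sets were used by Cooper--Long--Tillmann \cite{CLT15} to smooth cusp domains; see \cite{DGK17,Fle25} for other equivariant smoothings.
Comparing Hilbert balls with the Macbeath regions $\Omega\cap(2x-\Omega)$ is a known device, see e.g.\ \cite{VW21}.

\section{The action of $\SL_2(\R)$ on positive quartics}

As $\rho(-1)$ is trivial, we work with $G=\PSL_2(\R)$, replace $\G$ by its image in $G$, and write $gP$ for $\rho(g)P$.
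We fix a Haar measure $dg$ on $G$.
Let $A_s=\begin{psmallmatrix}e^s&0\\0&e^{-s}\end{psmallmatrix}$, and let $o\in\Hb^2$ be the point fixed by the rotations.
The Euclidean operator norm satisfies $\Vert g^{-1}\Vert=\Vert g\Vert$ and $\Vert g\Vert^2=e^{d_{\Hb^2}(o,go)}$.

We use freely that Hilbert metrics are proper, that segments are geodesics, and that two rays with the same endpoint stay at bounded distance.
About $\G$ we need only the following classical properties.

\begin{fact}[{see \cite{Bea83}}]\label{fact:lattice}
The group $\G$ is finitely generated, contains hyperbolic and parabolic elements, and acts minimally on $\partial\Hb^2$.
Each point of $\partial\Hb^2$ either is conical or has a stabiliser generated by a parabolic element, and not both.
In the second case, the quotients by this stabiliser of small horoballs at that point embed in $\Hb^2/\G$, and leave every compact set as the horoballs shrink.
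\end{fact}

\subsection{A normal form}

Let $p_j(P)$ be the coefficient of $X^{4-j}Y^j$ in $P\in V$.
We denote by $\min P$, $\max P$ and
\[
m(P)=\tfrac18\big(3p_0(P)+p_2(P)+3p_4(P)\big)
\]
the minimum, maximum and mean of $P$ on the unit circle.
Let $\Pc\subset V$ be the open convex cone $\{\min P>0\}$, and $\Omax=\PP(\Pc)$.
Since all norms on $V$ are equivalent, there is $M\geq1$ such that $\max P\leq M\,m(P)$ on $\Pc$.
Thus $\Omax$ is bounded in the affine chart $\{m=1\}$, where all convex hulls will be taken.
By the \emph{cone over} a subset of $\Omax$ we mean its preimage in $\Pc$.

Set
\[
P_t=X^4+tX^2Y^2+Y^4 .
\]
On the unit circle $P_t=1+(t-2)X^2Y^2$.
So $P_t\in\Pc$ if and only if $t>-2$, and for $t\leq2$ we have $\min P_t=(2+t)/4$ and $m(P_t)\leq1$.
For $I\subset(-2,2]$ and $P\in\Pc$, put
\[
S_I=\{[gP_t]: g\in G,\ t\in I\},\qquad h(P)=\inf_{g\in G}p_2(gP).
\]

\begin{lemma}\label{lem:normal}\leavevmode
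\begin{enumerate}
\item Every $P\in\Pc$ can be written $r\,gP_t$ with $r>0$, $g\in G$, $t\in(-2,2]$, and then $h(P)=rt$.
The function $h$ is concave, continuous, $G$-invariant and homogeneous of degree $1$.
\item The map $\Theta(g,t)=[gP_t]$ is a two-to-one local diffeomorphism from $G\times(-2,2)$ onto the open set $S_{(-2,2)}$, and $t$ descends to a continuous function on this set.
Moreover $h$ is smooth on $\{h<0\}$.
\item $\Cc=S_{[0,2]}=\{[P]:P\in\Pc,\ h(P)\geq0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{1.}
The quartic $P$ is a product of two positive definite quadratic forms.
Diagonalise them simultaneously, then apply some $A_s$ to make $p_0=p_4$.
This gives $P=r\,gP_t$ with $t>-2$.
The rotation of angle $\pi/4$ sends $P_t$ to a positive multiple of $P_{t'}$, where $(t+2)(t'+2)=16$, so we can arrange that $t\leq2$.

For $g=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}$ we have $a^2d^2+4abcd+b^2c^2=1+6abcd$, hence
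\begin{equation}\label{eq:identity}
p_2(gP_t)=t+6\big((ac)^2+t(ac)(bd)+(bd)^2\big).
\end{equation}
The last term is nonnegative when $|t|\leq2$, so $h(P_t)=t$.
Invariance and homogeneity are clear.
As a finite-valued infimum of linear forms, $h$ is concave, hence continuous on $\Pc$.

\textbf{2.}
The image of the differential of $(r,g,t)\mapsto r\,gP_t$ at $(1,1,t)$ contains
\[
P_t,\quad X^2Y^2,\quad X^4-Y^4,\quad 2X^3Y+tXY^3,\quad tX^3Y+2XY^3,
\]
which form a basis of $V$ when $|t|<2$.
By equivariance this map is a local diffeomorphism wherever $|t|<2$.
Hence so is $\Theta$, and $h=rt$ is smooth on $\{h<0\}$.

Suppose $gP_t=rP_{t'}$ with $t,t'\in(-2,2)$.
Then $p_2(gP_t)=rt'=h(gP_t)=t$, so $ac=bd=0$ by \eqref{eq:identity}.
Thus $g$ is diagonal or antidiagonal.
Comparing the coefficients of $X^4$ and $Y^4$ shows that $g$ is the identity or $\begin{psmallmatrix}0&-1\\1&0\end{psmallmatrix}$.
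Both fix $P_t$, so $t'=t$ and $\Theta$ is two-to-one.

\textbf{3.}
A point of $\Cc$ is represented by a sum $P$ of fourth powers that are not all proportional, so $P\in\Pc$.
Since $p_2\geq0$ on fourth powers, $h(P)\geq0$, that is, $[P]\in S_{[0,2]}$.
Conversely, for $t\in[0,2]$ the quartic $P_t\in\Pc$ is a convex combination of $P_0=X^4+Y^4$ and $P_6=\frac12(X+Y)^4+\frac12(X-Y)^4$.
\end{proof}

\subsection{Invariant domains and their limit set}

\begin{lemma}\label{lem:accumulate}
If $g_n\to\infty$ in $G$ and $Q_n\to Q\in\Pc$, then $[g_nQ_n]$ accumulates only on $\Lambda$.
\end{lemma}

\begin{proof}
After extraction, $g_n/\Vert g_n\Vert$ tends to a matrix of rank one, which acts on row vectors by $v\mapsto L(v)u$ with $L\neq0$ and $u\neq0$.
Then $\Vert g_n\Vert^{-4}g_nQ_n\to Q(u)L^4\neq0$.
\end{proof}

The next lemma is a special case of an argument of Benoist \cite{Ben00}.

\begin{lemma}\label{lem:sandwich}
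If $\Omega$ is a $\G$-invariant round domain, then $\Cc\subset\Omega\subset\Omax$ and the limit set of $\G$ is $\Lambda$.
\end{lemma}

\begin{proof}
For $s>0$, the element $A_s$ has an attracting fixed point with dense basin both in $\PP(V)$ and in $\PP(V^*)$, namely $[X^4]$ and the evaluation $[p_4]$ at $(0,1)$.
The group $\G$ contains a conjugate of some such $A_s$.
It preserves the nonempty open sets $\Omega$ and $\Omega^*$, the latter being the set of hyperplanes that miss $\overline\Omega$.
So their closures contain respectively a fourth power and an evaluation, and by minimality they contain all of them.
Hyperplanes in $\overline{\Omega^*}$ miss $\Omega$, so quartics in $\Omega$ have no zero on the circle: $\Omega\subset\Omax$.

Since $\Lambda\subset\overline\Omega$, each point of $\Cc$ is interior to a segment of $\overline\Omega$, and so lies in $\Omega$ by strict convexity.
Finally, the limit set is contained in $\Lambda$ by Lemma~\ref{lem:accumulate}, and equals $\Lambda$ by minimality.
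\end{proof}

\subsection{Conical and parabolic points}

\begin{proof}[Proof of point (a) of Theorem~\ref{thm:main}]
Let $\Omega$ be a $\G$-invariant round domain.
Identify $x=g[X^4]\in\Lambda$ with the endpoint of the ray $(gA_so)_{s\geq0}$ of $\Hb^2$.
The path $[gA_sP_0]=g[X^4+e^{-8s}Y^4]$ is a ray of $\Omega$ ending at $x$.
The orbit maps $k\mapsto ko\in\Hb^2$ and $k\mapsto[kP_0]\in\Omega$ are proper (Lemma~\ref{lem:accumulate}).
Hence each of the two rays keeps returning to a compact set modulo $\G$ exactly when $gA_s$ does so in $\G\backslash G$.
So $x$ is conical for $\Omega$ if and only if it is conical for $\Hb^2$.
By Fact~\ref{fact:lattice} the other points of $\Lambda$ are bounded parabolic, which gives \cond{gf}.

Now let $x$ be a parabolic point.
After conjugation, $x=[X^4]$ and its stabiliser acts by substitutions $P(X,Y)\mapsto P(X,bX+Y)$.
These preserve the function
\[
q=(8p_2p_4-3p_3^2)/p_4^2,
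\]
which is also constant along lines through $x$.
It is continuous on $\overline\Omega\smallsetminus\{x\}$, because the supporting hyperplane $\{p_4=0\}$ meets $\overline\Omega$ only at $x$.
But $q(A_sP_1)=8e^{4s}$, so $q$ is unbounded on $\Cc$, and hence on its stereographic projection.
The stabiliser cannot act cocompactly on this projection, so \cond{GF} fails.
\end{proof}

\section{In $\SL_2(\R)$-invariant domains the volume is finite and $\Cc$ is Gromov-hyperbolic}

We give the chart $\{m=1\}$ the coordinates $p_0,p_1,p_2,p_3$ and the corresponding Lebesgue measure.
For a convex domain $\Omega\subset\Omax$, the Finsler norm of a vector $v\neq0$ at $x\in\Omega$ is $\frac12(1/s_++1/s_-)$, where $s_\pm>0$ and $x\pm s_\pm v\in\partial\Omega$.
Let $B_\Omega(x)$ be its open unit ball.
Up to a normalising constant which we ignore, $\Vol_\Omega$ has the continuous density
\[
\sigma_\Omega(x)=1/\Leb(B_\Omega(x)),
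\]
see \cite{Bus47} and \cite[\S2.1]{CM14}.
The following formula serves for both (b) and (c).

\begin{lemma}\label{lem:integration}
There is a continuous function $J$ on $(-2,2]$, positive on $(-2,2)$, such that for every $\G$-invariant round domain $\Omega$ and every compact $I\subset(-2,2]$ with $S_I\subset\Omega$,
\[
\Vol_{\Omega/\G}(S_I/\G)=\int_{\G\backslash G}\int_I\sigma_{g^{-1}\Omega}([P_t])\,J(t)\,dt\,dg .
\]
\end{lemma}

\begin{proof}
Let $2J(t)$ be the absolute Jacobian at $(1,t)$ of $\Theta$, which is a smooth map on $G\times(-2,\infty)$.
We have $\Theta(gk,t)=g\Theta(k,t)$, and $g$ carries $\Vol_{g^{-1}\Omega}$ to $\Vol_\Omega$.
So the pull-back of $\Vol_\Omega$ by $\Theta$ has density $2J(t)\sigma_{g^{-1}\Omega}([P_t])$ at $(g,t)$.
The orbit $S_{\{2\}}$ and the fixed points of nontrivial elements of $\G$ are negligible.
Away from them, the map induced by $\Theta$ modulo $\G$ is a two-to-one local diffeomorphism by Lemma~\ref{lem:normal}, and the formula follows.
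\end{proof}

\begin{proof}[Proof of point (b) of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:normal} and~\ref{lem:sandwich}, $\Cc$ is a closed convex subset of $\Oc$ on which $G$ acts cocompactly, and the action is proper.
The \v Svarc--Milnor lemma, applied to a cocompact lattice of $G$, shows that the geodesic space $(\Cc,d_\Oc)$ is quasi-isometric to $\Hb^2$.
It is therefore Gromov-hyperbolic \cite[I.8.19 and III.H.1.9]{BH99}.

The closed $1$-neighborhood of $\Cc$ in $\Oc$ is $G\cdot K$ for a compact set $K\subset\Oc$.
It equals $S_I$, where $I$ is the union of $[0,2]$ and the compact set of values of $t$ on $K\cap\{h\leq0\}$.
Since $g^{-1}\Oc=\Oc$, the inner integral in Lemma~\ref{lem:integration} is a finite constant, and $\G\backslash G$ has finite measure.
\end{proof}

\section{Construction of a round domain from a weight}

We call \emph{weight} a function $w:G\to[1,\infty)$ such that
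\begin{equation}\label{eq:weight}
w(g)\Vert k\Vert^{-2}\leq w(gk)\leq w(g)\Vert k\Vert^{2}\qquad\text{for all }g,k\in G.
\end{equation}
A weight is continuous, and its translates $w_g:k\mapsto w(gk)$ are weights.

\subsection{A strictly concave function}

For a weight $w$ and $P\in\Pc$, set
\[
F_w(P)=\int_G\frac{w(k)^2}{m(k^{-1}P)^2}\,dk,\qquad \lambda_w(P)=\kappa\,F_w(P)^{-1/2},
\]
with $\kappa>0$ chosen in the next lemma.
A change of variables gives $F_w(gP)=F_{w_g}(P)$.

\begin{lemma}\label{lem:lambda}
There are $\kappa>0$ and $\delta\in(0,1)$ such that for every weight $w$:
\begin{enumerate}
\item $\delta\min P\leq w(g)\,\lambda_w(gP)\leq m(P)$ for all $g\in G$ and $P\in\Pc$;
\item $\lambda_w$ is $C^1$ and homogeneous of degree $1$, and $\lambda_w(P+Q)>\lambda_w(P)+\lambda_w(Q)$ whenever $P,Q\in\Pc$ are not proportional.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{1.}
The mean of $\Vert vk\Vert^4$ over unit vectors $v$ lies between $\frac38\Vert k\Vert^4$ and $\Vert k\Vert^4$, as $\cos^4$ has mean $\frac38$.
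Hence
\begin{equation}\label{eq:growth}
\tfrac38(\min P)\Vert k\Vert^4\leq m(k^{-1}P)\leq M\,m(P)\Vert k\Vert^4 .
\end{equation}
In polar coordinates on $\Hb^2$, the integral $Z_\beta=\int_G\Vert k\Vert^{-\beta}dk$ is a multiple of $\int_0^\infty e^{-\beta R/2}\sinh R\,dR$, so it is finite for $\beta>2$.
Inserting \eqref{eq:weight} and \eqref{eq:growth} in $F_{w_g}(P)$ gives
\[
\frac{Z_{12}}{M^2m(P)^2}\leq\frac{F_w(gP)}{w(g)^2}\leq\frac{64\,Z_4}{9(\min P)^2}.
\]
We take $\kappa=\sqrt{Z_{12}}/M$ and $\delta=3\kappa/(8\sqrt{Z_4})<1$.

\textbf{2.}
Homogeneity is clear.
The derivative of the integrand in a direction $Q\in V$ is $-2w(k)^2m(k^{-1}Q)\,m(k^{-1}P)^{-3}$.
This is $O(\Vert k\Vert^{4+4-12})$ locally uniformly in $(P,Q)$, so $F_w$ is $C^1$ by dominated convergence.

The common kernel of the linear forms $P\mapsto m(k^{-1}P)$ is a proper invariant subspace of $V$, so it is zero.
As $x\mapsto x^{-2}$ is strictly convex on $(0,\infty)$, it follows that $F_w$ is strictly convex.
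Thus $\lambda_w>1$ on the open segment joining the distinct points $P/\lambda_w(P)$ and $Q/\lambda_w(Q)$.
This segment contains $(P+Q)/(\lambda_w(P)+\lambda_w(Q))$.
\end{proof}

\subsection{The domain is round}

Define
\[
\Omega_w=\{[P]: P\in\Pc,\ h(P)+\lambda_w(P)>0\}.
\]
Since $h$ is $G$-invariant, $g^{-1}\Omega_w=\Omega_{w_g}$ for every $g\in G$.

\begin{proposition}\label{prop:round}
For every weight $w$, the set $\Omega_w$ is a round domain containing $\Cc$.
Moreover, for all $g,k\in G$ and all $P$ in the cone over $g^{-1}\Omega_w$,
\begin{equation}\label{eq:key}
p_2(kP)+\frac{m(P)}{w(g)}>0 .
\end{equation}
\end{proposition}

\begin{proof}
The function $\Phi=h+\lambda_w$ is continuous, concave, homogeneous, and positive where $h\geq0$.
So $\Omega_w$ is an open convex subset of $\Omax$ containing $\Cc$.
The left-hand side of \eqref{eq:key} is at least $\Phi(gP)$, by Lemma~\ref{lem:lambda} and the definition of $h$.
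This proves \eqref{eq:key}.

Taking $P=P_t$ and $k=1$ in \eqref{eq:key} shows that $\Omega_w\subset S_{[-1,2]}$.
By Lemma~\ref{lem:accumulate}, $\overline{\Omega_w}\subset\Omax\cup\Lambda$.
Thus every point of $\partial\Omega_w\smallsetminus\Lambda$ is of the form $[P]$ with $P\in\Pc$ and $\Phi(P)=0$.

\emph{Strict convexity.}
The closed set $\Lambda$ contains no nontrivial segment, since its open chords lie in $\Omax$.
A nontrivial segment of $\partial\Omega_w$ would therefore contain one that avoids $\Lambda$.
We would get nonproportional $P,Q\in\Pc$ with $\Phi(P)=\Phi(Q)=\Phi(P+Q)=0$, whereas $\Phi(P+Q)>\Phi(P)+\Phi(Q)$ by Lemma~\ref{lem:lambda}.

\emph{Differentiability outside $\Lambda$.}
If $\Phi(P)=0$ then $h(P)<0$, so $\Phi$ is $C^1$ near $P$.
Its differential at $P$ is nonzero, because $\Phi$ is concave and $P$ is not a maximum.
So $\partial\Omega_w$ is a $C^1$ hypersurface near $[P]$.

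\emph{Differentiability along $\Lambda$.}
After replacing $w$ by a translate, it is enough to treat the point $[X^4]$.
Let $\ell$ be a linear form which is nonnegative on the cone over $\Omega_w$ and vanishes at $X^4$, and put $\ell_j=\ell(X^{4-j}Y^j)$.
For all $u\in\R$,
\begin{equation}\label{eq:support}
0\leq\ell\big((X+uY)^4\big)=4\ell_1u+6\ell_2u^2+4\ell_3u^3+\ell_4u^4,
\end{equation}
so $\ell_1=0$ and $\ell_2\geq0$.
For $s\geq0$ let $\tau=\delta/(5w(A_s))<1$.
Then $\min P_{-\tau}\geq\frac14$, and Lemma~\ref{lem:lambda} gives $\Phi(A_sP_{-\tau})\geq-\tau+\delta/(4w(A_s))>0$.
Hence
\[
0\leq\ell(A_sP_{-\tau})=-\tau\ell_2+e^{-4s}\ell_4 .
\]
By \eqref{eq:weight} we have $1/\tau=O(e^{2s})$, so letting $s\to\infty$ yields $\ell_2=0$.
Now \eqref{eq:support} forces $\ell_3=0$.
The only supporting hyperplane at $[X^4]$ is thus $\{p_4=0\}$.
\end{proof}

\subsection{Two weights}\label{sec:two weights}

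The constant weight $1$ gives a $G$-invariant round domain $\Omega_1$.
For the rest of the paper we set
\[
w(g)=\min_{\gamma\in\G}\Vert\gamma g\Vert^2=e^{d_{\Hb^2}(go,\G o)}
\qquad\text{and}\qquad\Omega=\Omega_w .
\]
This is a weight by the triangle inequality.
As $w_\gamma=w$ for $\gamma\in\G$, the round domain $\Omega$ is $\G$-invariant.

\begin{lemma}\label{lem:diverge}
We have $\int_{\G\backslash G}w(g)\,dg=\infty$.
In particular $w$ is unbounded.
\end{lemma}

\begin{proof}
Choose an upper half-plane coordinate $z=x+iy$ on $\Hb^2$ in which the stabiliser of $\infty$ in $\G$ is generated by $z\mapsto z+1$.
For $y_0$ large, the horoball $\{y>y_0\}$ misses $\G o$ and the strip $\{0\leq x<1,\ y>y_0\}$ injects in $\Hb^2/\G$.
On this strip $e^{d_{\Hb^2}(z,\G o)}\geq y/y_0$, and $\int_{y_0}^\infty y\cdot y^{-2}\,dy=\infty$.
\end{proof}

\section{In the domain $\Omega$ the convex hull $\Cc$ is not Gromov-hyperbolic}\label{sec:hyp}

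If two linear forms $\ell,\ell'$ are positive on the cone over a convex domain $\Omega'\subset\Omax$, then $f=\ell/\ell'$ maps each chord of $\Omega'$ projectively into $(0,\infty)$, or is constant on it.
Comparing cross-ratios gives
\begin{equation}\label{eq:distance}
d_{\Omega'}(x,y)\geq\tfrac12\log\big(f(y)/f(x)\big)\qquad\text{for all }x,y\in\Omega'.
\end{equation}

\begin{proposition}\label{prop:hyp}
The space $(\Cc,d_\Omega)$ is not Gromov-hyperbolic.
\end{proposition}

\begin{proof}
Take $g\in G$ with $\eps=1/w(g)<1$.
Our space is isometric to $(\Cc,d_{g^{-1}\Omega})$.
Consider the straight triangle in $\Cc$ whose vertices are represented by
\[
Q=X^4+\eps Y^4,\qquad Q'=\eps X^4+Y^4,\qquad P_1 .
\]
The point $[P_0]$ lies on the side $[Q,Q']$.

The forms $p_4$ and $\ell=p_2+\eps m$ are positive on the cone over $g^{-1}\Omega$, by \eqref{eq:key}.
The ratio $\ell/p_4$ equals $\frac34\eps$ at $P_0$.
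It is at least $\frac38$ at $Q$ and at $P_1$, hence on the whole side $[Q,P_1]$.
By \eqref{eq:distance}, $[P_0]$ is at distance at least $\frac12\log\frac1{2\eps}$ from this side.
The same holds for $[Q',P_1]$, using $p_0$ in place of $p_4$.
Since $w$ is unbounded, geodesic triangles are not uniformly thin.
\end{proof}

\section{In the domain $\Omega$ the convex core has infinite volume}

\subsection{A box around the unit ball}

\begin{lemma}\label{lem:box}
There is $c_0>0$ such that $\sigma_{g^{-1}\Omega}([P_t])\geq c_0\,w(g)^2$ for all $g\in G$ and $0\leq t\leq1/w(g)$.
\end{lemma}

\begin{proof}
Put $\eps=1/w(g)$ and work in the chart $\{m=1\}$.
The point $x=P_t/m(P_t)$ satisfies $p_2(x)=8t/(6+t)\leq2\eps$.
Let $v\in B_{g^{-1}\Omega}(x)$.
By the formula for the Finsler norm, both $Q=x+v/2$ and $2x-Q$ lie in $g^{-1}\Omega$.
We bound the coefficients of $Q$.

First, $p_0(Q)$ and $p_4(Q)$ are values of $Q$ on the unit circle, so they lie in $(0,M]$.
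Next, \eqref{eq:key} with $k=1$, applied to $Q$ and to $2x-Q$, gives
\[
-\eps<p_2(Q)<5\eps .
\]
Finally, \eqref{eq:key} with $kQ=Q(X+uY,Y)$ reads
\[
6u^2p_0(Q)+3u\,p_1(Q)+p_2(Q)+\eps>0 .
\]
Taking $u=\pm\sqrt\eps$ we get $|p_1(Q)|\leq2(M+1)\sqrt\eps$.
Exchanging the roles of $X$ and $Y$ gives the same bound for $p_3(Q)$.

So $x+\frac12B_{g^{-1}\Omega}(x)$ lies in a box with sides $M$, $4(M+1)\sqrt\eps$, $6\eps$ and $4(M+1)\sqrt\eps$.
Its Lebesgue measure is at most a constant times $\eps^2$.
\end{proof}

\begin{proposition}\label{prop:volume}
The convex core $\Cc/\G$ has infinite volume in $\Omega/\G$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:integration} to $\Cc=S_{[0,2]}$ and keep only the range $0\leq t\leq1/w(g)$.
By Lemmas~\ref{lem:box} and~\ref{lem:diverge},
\[
\Vol_{\Omega/\G}(\Cc/\G)
\geq\int_{\G\backslash G}\int_0^{1/w(g)}c_0\,w(g)^2J(t)\,dt\,dg
\geq c_0\Big(\min_{[0,1]}J\Big)\int_{\G\backslash G}w(g)\,dg=\infty .\qedhere
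\]
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}

The limit set was found in Lemma~\ref{lem:sandwich}, and (a) and (b) are already proved.
Point (c) follows from Propositions~\ref{prop:round}, \ref{prop:hyp} and~\ref{prop:volume}.
Since $\G$ is finitely generated, (a) and (b) applied to the domain $\Omega_1$ of Section~\ref{sec:two weights} give points \textbf{1} and \textbf{2}.
Points \textbf{3} and \textbf{4} follow from (a) and (c).\qed

\begin{thebibliography}{DGK17}

\bibitem[Bea83]{Bea83}
A.~F. Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem[Ben00]{Ben00}
Y.~Benoist, \emph{Automorphismes des c\^ones convexes}, Invent. Math. 141 (2000), 149--193.

\bibitem[BH99]{BH99}
M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BM]{Erratum}
P.-L. Blayac and L.~Marquis, Erratum/addendum to \cite{CM14}, appended to arXiv:1202.5442.

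\bibitem[BM26]{BM26}
P.-L. Blayac and L.~Marquis, \emph{On 4-dimensional convex projective domains invariant by a lattice of $\mathrm{SL}_2(\mathbb R)$}, arXiv:2607.07150.

\bibitem[Bus47]{Bus47}
H.~Busemann, \emph{Intrinsic area}, Ann. of Math. 48 (1947), 234--267.

\bibitem[CLT15]{CLT15}
D.~Cooper, D.~Long and S.~Tillmann, \emph{On convex projective manifolds and cusps}, Adv. Math. 277 (2015), 181--251.

\bibitem[CM14]{CM14}
M.~Crampon and L.~Marquis, \emph{Finitude g\'eom\'etrique en g\'eom\'etrie de Hilbert}, Ann. Inst. Fourier 64 (2014), 2299--2377.

\bibitem[DGK17]{DGK17}
J.~Danciger, F.~Gu\'eritaud and F.~Kassel, \emph{Convex cocompact actions in real projective geometry}, arXiv:1704.08711.

\bibitem[Fl\'e25]{Fle25}
B.~Fl\'echelles, \emph{On cusp holonomies in strictly convex projective geometry}, arXiv:2512.00197.

\bibitem[Vin63]{Vin63}
\`E.~B. Vinberg, \emph{The theory of homogeneous convex cones}, Trudy Moskov. Mat. Ob\v s\v c. 12 (1963), 303--358.

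\bibitem[VW21]{VW21}
C.~Vernicos and C.~Walsh, \emph{Flag-approximability of convex bodies and volume growth of Hilbert geometries}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021), 1297--1314.

\end{thebibliography}

\end{document}
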